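# Velocity-Dependent Friction and Spatial Diffusion for Grains of Arbitrary Mass in Gases and Gas Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between velocity-dependent friction and diffusion in the coordinate space is obtained from the master equation for Boltzmann-type collisions, without the Fokker-Planck approximation. An identity is derived in which the mass ratio enters only through positive weights. It implies that the ratio of the exact diffusion coefficient to its Einstein value decreases monotonically with the grain mass, from the Lorentz value to unity. This gives best possible mass-independent bounds for a general cross-section in any dimension $s\ge2$. A sequence of computable upper bounds is proved to converge to the exact coefficient. Among all scattering laws with a given friction, a self-consistent Fokker-Planck equation gives exactly the infimum of the diffusion coefficient.

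The bounds are extended to mixtures. For hard spheres with any masses, diameters and concentrations, the exact diffusion matrix lies between the Maxwell-Stefan matrix and $32/(9\pi)$ times that matrix.

## I. Introduction

The diffusion of dust grains, aerosols and ions in a gas is usually inferred from their friction by the Einstein relation. This relation is not exact when the friction depends on the velocity. Trigger, van Heijst and Schram [1] expressed the friction $\beta(V)$ and the diffusion tensor in the velocity space through the transition probability of the master equation. They proposed a quadrature relating these functions to the diffusion coefficient $D_R$ in the coordinate space. That quadrature rests on the Fokker-Planck equation, which they showed to have limited validity for Boltzmann-type collisions. For the one-dimensional Fokker-Planck equation an exact quadrature is given in [2].

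For the master equation, $D_R$ is known explicitly for a constant collision frequency and in the limits of very heavy and very light grains [3]. Between these limits one uses the Chapman-Enskog approximations, which have been carried to high order for hard spheres [4]. They are lower bounds [5] and do not control their own error. Computed examples have long suggested that the light-grain (Lorentz) limit is the worst case [3,6], but we know of no proof. A general method for upper bounds was given by Jensen, Smith and Wilkins [7]. For hard spheres, Lods, Mouhot and Toscani [8] derived explicit estimates of $D_R$ from the spectral gap.

Here we prove that the correction to the Einstein relation is monotonic in the mass ratio, find its exact range, and construct upper bounds that converge to $D_R$. Several of the tools are known. The passage to centre-of-mass variables in a polynomial basis is the Talmi transformation, used in kinetic theory by Kumar [9]. Proving inequalities in the two-particle space is an idea central to [10]. The complementary (Thomson) variational principle is classical and has recently been developed for interacting particle and energy exchange models [11,12].

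In Section II we formulate the problem. The identity separating the mass ratio is derived in Section III, and the main result, Eq. (16), in Section IV. Section V treats heavy grains. The convergent upper bounds are constructed in Section VI. In Section VII we determine the status of the Fokker-Planck approximation and of the quadrature of [1]. Particular cases and mixtures are considered in Section VIII, and Section IX gives the conclusions.

## II. Master equation: friction and diffusion in the coordinate space

A grain of mass $M$ and velocity $\mathbf V$ moves in dimension $s\ge2$ through a Maxwellian gas of density $n$, temperature $T$ and atomic mass $m$. Put

$$
\lambda=\frac Mm,\qquad x=\frac{m}{m+M},\qquad \mu=Mx. \tag{1}
$$

Let $\mathbf u$ be the relative velocity, $\xi=\mathbf u\sqrt{\mu/T}$ and $c=\mathbf V\sqrt{M/T}$. Let $G$ be the centre-of-mass velocity in units of $\sqrt{T/(m+M)}$. In equilibrium $G$ and $\xi$ are independent standard Gaussian vectors, and

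$$
c=\sqrt{1-x}\,G+\sqrt x\,\xi. \tag{2}
$$

We write $\langle\cdot\rangle$ for the equilibrium average and $\langle\,\cdot\,|c\rangle$ for the average at fixed $c$. The spaces $L^p$ refer to this average. For a function $q$ of the relative speed we put $\langle q\rangle_*=\langle\xi_1^2q\rangle$.

An elastic collision conserves $G$ and turns $\xi$ through an angle $\theta$ into $\xi'$, so that $c$ becomes $c'$. Write the grain distribution as the Maxwellian times $1+g$. The master equation is then

$$
\partial_tg=-Lg,\qquad Lg=\Big\langle nu\int d\sigma\,[g(c)-g(c')]\,\Big|\,c\Big\rangle. \tag{3}
$$

The operator $\varphi\mapsto nu\int d\sigma\,[\varphi(\xi)-\varphi(\xi')]$ multiplies the spherical-harmonic component $\varphi_l$ of order $l$ by

$$
\nu_l(u)=nu\int d\sigma\,[1-P_l(\cos\theta)]. \tag{4}
$$

Here $P_l$ is the Legendre polynomial of dimension $s$, with $P_l(1)=1$. The quadratic form of this operator is

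$$
\mathcal A(\varphi)=\frac12\Big\langle nu\int d\sigma\,[\varphi(\xi')-\varphi(\xi)]^2\Big\rangle=\sum_{l\ge1}\langle\nu_l\varphi_l^2\rangle. \tag{5}
$$

The form $\mathcal E(g)=\langle gLg\rangle$ is obtained by applying $\mathcal A$ to $g(c)$ at fixed $G$ and averaging over $G$. We take $L$ to be the self-adjoint operator defined by this form on all $g\in L^2$ with $\mathcal E(g)<\infty$.

The friction coefficient of [1] is defined by $L\mathbf V=\beta(V)\mathbf V$. It involves only the momentum-transfer frequency $\nu\equiv\nu_1$:

$$
\beta\,c=\sqrt x\,\langle\nu\xi\,|\,c\rangle,\qquad 
\bar\beta\equiv\frac{\langle\beta V^2\rangle}{\langle V^2\rangle}=x\bar\nu,\qquad \bar\nu\equiv\langle\nu\rangle_*. \tag{6}
$$

We assume that $\nu$ grows at most as a power at large $u$, and that

$$
\bar\nu<\infty,\qquad \langle\kappa^{-r}\rangle<\infty\ \text{ for some } r>1,\qquad \kappa(u)\equiv\inf_{l\ge1}\nu_l(u). \tag{7}
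$$

These conditions hold for hard spheres. More generally, they hold when $u\,d\sigma$ is $u^b$ times an angular density with finite momentum transfer, and $-s-2<b<s$. Sections III–V need the second condition only with $\nu$ in place of $\kappa$.

By Hölder's inequality, $\tau\equiv\langle1/\nu\rangle_*$ is finite, and so is $\langle\nu^{\pm1}e^{\delta\xi^2}\rangle_*$ for small $\delta>0$. Consequently, polynomials in $\xi^2$ are dense for each of the norms $\langle\nu^{\pm1}q^2\rangle_*^{1/2}$.

The coefficient $D_R$ is the time integral of the velocity autocorrelation function. The spectral theorem gives its usual variational form [5]:

$$
D_R=\frac TM\langle c_1L^{-1}c_1\rangle=\frac TM\sup_g\frac{\langle c_1g\rangle^2}{\mathcal E(g)}. \tag{8}
$$

We compare it with the Einstein value $D_E$, which is the first Chapman-Enskog approximation, and with the Lorentz formula $D_L$ written with the reduced mass:

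$$
D_E=\frac{T}{M\bar\beta}=\frac{T}{\mu\bar\nu},\qquad D_L=\frac{T\tau}{\mu},\qquad R=\frac{D_R}{D_E},\qquad R_L=\frac{D_L}{D_E}=\bar\nu\tau. \tag{9}
$$

When the masses are varied, we keep fixed the temperature and the cross-section as a function of collision energy and angle. This corresponds to classical scattering by a fixed potential. Each $\sqrt\mu\,\nu_l$ is then a fixed function of $|\xi|$. Hence $R_L$ is independent of the masses, and $R$ depends on them only through $\lambda$.

## III. Boltzmann-type collisions: separation of the mass ratio

Let us replace $g$ by its average over the centre-of-mass motion,

$$
F(\xi)=\langle g(c)\,|\,\xi\rangle. \tag{10}
$$

This Gaussian average is smooth. For two standard Gaussian vectors with correlation $\rho$, conditional averaging multiplies the Hermite component of degree $j$ by $\rho^j$ (Mehler's formula). Denoting that component by the superscript $[j]$, we have $F^{[j]}=x^{j/2}g^{[j]}$. Therefore $g\mapsto F$ maps $L^2$ one-to-one onto

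$$
\mathcal F_\lambda=\Big\{F:\ \sum_j(1+\lambda)^j\big\langle (F^{[j]})^2\big\rangle<\infty\Big\}.
$$

This class contains all polynomials and shrinks as $\lambda$ increases.

Let $H_\gamma$ be the Hermite polynomial with multi-index $\gamma$, normalized by $\langle H_\gamma^2\rangle=\gamma!$. By Eq. (2), $\partial/\partial G=\sqrt\lambda\,\partial/\partial\xi$ on functions of $c$. Gaussian integration by parts gives

$$
\langle H_\gamma(G)\,g(c)\,|\,\xi\rangle=\lambda^{|\gamma|/2}\,\partial^\gamma F(\xi). \tag{11}
$$

This is immediate for polynomial $g$. It extends to $L^2$ by continuity, because the distribution of $c$ at fixed $\xi$ has a bounded density with respect to the Maxwellian.

For fixed $\xi$ and $\xi'$, Parseval's identity in $G$ now reads

$$
\big\langle[g(c')-g(c)]^2\big\rangle_G=\sum_\gamma\frac{\lambda^{|\gamma|}}{\gamma!}\,[\partial^\gamma F(\xi')-\partial^\gamma F(\xi)]^2 .
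$$

All terms are non-negative, so they can be integrated over the collisions one by one. We arrive at the identity

$$
\mathcal E(g)=Q_\lambda(F)\equiv\sum_\gamma\frac{\lambda^{|\gamma|}}{\gamma!}\,\mathcal A(\partial^\gamma F). \tag{12}
$$

Since $\langle\xi_1F\rangle=\sqrt x\,\langle c_1g\rangle$, Eq. (8) becomes

$$
\boxed{\ \frac1{R(\lambda)}=\frac1{\bar\nu}\inf\big\{Q_\lambda(F):\ F\in\mathcal F_\lambda,\ \langle\xi_1F\rangle=1\big\}.\ } \tag{13}
$$

This is exact for every mass ratio, and the form $\mathcal A/\bar\nu$ contains no masses.

We need two estimates of $Q_\lambda$. For a radial function $q$, the product $\xi_1q$ is a harmonic of order one. Equation (5) and the Cauchy-Schwarz inequality give

$$
\langle\xi_1q\,\varphi\rangle^2\le\langle q^2/\nu\rangle_*\,\mathcal A(\varphi). \tag{14}
$$

Take $q=1$ and direct the first axis along the vector $\langle\xi\varphi\rangle=\langle\nabla\varphi\rangle$. This yields $\mathcal A(\varphi)\ge|\langle\nabla\varphi\rangle|^2/\tau$. We apply it to every term of Eq. (12) with $\gamma\ne0$, using

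$$
\sum_{|\gamma|=j-1}\frac{|\langle\nabla\partial^\gamma F\rangle|^2}{\gamma!}
=j\sum_{|\gamma|=j}\frac{\langle\partial^\gamma F\rangle^2}{\gamma!}=j\big\langle(F^{[j]})^2\big\rangle .
$$

Let $\ell_k(\xi^2)$ be the Sonine polynomials, orthonormal for $\langle\cdot\rangle_*$, with $\ell_0=1$. The functions $\psi_k=\xi_1\ell_k$ are normalized and have pure Hermite degree $2k+1$. With $f_k=\langle\psi_kF\rangle$ we obtain the second estimate,

$$
Q_\lambda(F)-\mathcal A(F)\ge\frac1\tau\sum_{k\ge1}(2k+1)\lambda^{2k}f_k^2. \tag{15}
$$

## IV. Monotonic dependence on the mass ratio. Einstein and Lorentz bounds

As $\lambda$ increases, each weight in Eq. (12) is non-decreasing and the class $\mathcal F_\lambda$ shrinks. By Eq. (13), $R(\lambda)$ is non-increasing. The trial function $F=\xi_1$ gives $R\ge1$. Equation (14) with $q=1$ gives $Q_\lambda(F)\ge\mathcal A(F)\ge1/\tau$, and hence $R\le R_L$. It remains to examine the two limits and the case of equality.

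a) *Light grains.* Take $F=\xi_1q$, where $q$ is a polynomial in $\xi^2$ with $\langle q\rangle_*=1$. The sum (12) is then finite and tends to $\langle\nu q^2\rangle_*$ as $\lambda\to0$. By density, $q$ can approximate $1/(\tau\nu)$, for which this value is $1/\tau$. Thus $R\to R_L$.

b) *Heavy grains.* Consider any sequence of functions $F$ with $f_0=1$ and $f_k\to0$ for each $k\ge1$. For polynomial $q$ we have $\langle\xi_1qF\rangle\to\langle q\rangle_*$, so Eq. (14) gives

$$
\liminf\mathcal A(F)\ge\frac{\langle q\rangle_*^2}{\langle q^2/\nu\rangle_*}.
$$

Letting $q$ approximate $\nu$, we find $\liminf\mathcal A(F)/\bar\nu\ge1$. By Eq. (15), near-minimizers of Eq. (13) form such a sequence when $\lambda\to\infty$. Thus $R\to1$.

c) *Equality.* Suppose $R(\lambda_1)=R(\lambda_2)$ with $\lambda_1<\lambda_2$. A minimizing sequence for $\lambda_2$ is admissible for $\lambda_1$, so along it

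$$
(1-\lambda_1/\lambda_2)\,[Q_{\lambda_2}(F)-\mathcal A(F)]\le Q_{\lambda_2}(F)-Q_{\lambda_1}(F)\to0 .
$$

Equation (15) gives $f_k\to0$ for $k\ge1$, and the argument of (b) gives $R(\lambda_2)=1$. Then $F=\xi_1$ is a minimizer. Its first variation along $\psi_k$ vanishes, which means $\langle\nu\ell_k\rangle_*=0$ for all $k\ge1$. Hence $1-\bar\nu/\nu$ is orthogonal, with weight $\nu$, to every polynomial in $\xi^2$, and so $\nu$ is constant.

We have proved the main result. *For every cross-section satisfying the conditions of Section II and for all masses,*

$$
\boxed{\ \frac{T}{\mu\langle\nu\rangle_*}\le D_R\le\frac T\mu\Big\langle\frac1\nu\Big\rangle_* .\ } \tag{16}
$$

*Unless $\nu$ is constant, $D_R/D_E$ decreases strictly with $M/m$, from $R_L$ at $M/m\to0$ to $1$ at $M/m\to\infty$.*

Both constants are therefore best possible for each individual cross-section. Since $D_E$ is symmetric in the two masses, there is also a direct physical consequence. At the same density and temperature, a trace of a light gas diffuses in a heavy gas at least as fast as a trace of the heavy gas diffuses in the light one.

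A spectral gap alone cannot give a bound uniform in the masses. For $g=c^2$, Eq. (12) gives $\mathcal E=4s\lambda x^2\bar\nu$, while the variance of $g$ is $2s$. The gap $\Delta$ is thus at most $2(1-x)\bar\beta$. The resulting upper bound $T/(M\Delta)$ is at least $D_E(1+m/M)/2$, and its ratio to $D_R$ diverges for light grains.

## V. Deviation from the Einstein relation for heavy grains

In this section we also assume $\langle\nu^2\rangle_*<\infty$. Expand $\nu/\bar\nu=1+\sum_{k\ge1}\alpha_k\ell_k$. By Eq. (6) and Mehler's formula,

$$
\beta(V)=\bar\beta\Big[1+\sum_{k\ge1}\alpha_kx^k\ell_k(c^2)\Big]. \tag{17}
$$

The velocity dependence of the friction therefore determines all the $\alpha_k$, and with them $\nu$ and both sides of Eq. (16). Define

$$
S=R_L\sum_{k\ge1}\frac{\alpha_k^2}{2k+1}\Big(\frac mM\Big)^{2k}, \tag{18}
$$

which is finite for $M\ge m$.

In Eq. (14) choose $q=1-t+t\nu/\bar\nu$ with $0\le t\le1$. For $f_0=1$ we have

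$$
\langle\xi_1qF\rangle=1+t\sum_{k\ge1}\alpha_kf_k,\qquad 
B\equiv\bar\nu\langle q^2/\nu\rangle_*=1+(1-t)^2(R_L-1).
$$

Equations (14) and (15), with the Cauchy-Schwarz inequality, give

$$
1\le\sqrt{B\,\mathcal A(F)/\bar\nu}+t\sqrt{S\,[Q_\lambda(F)-\mathcal A(F)]/\bar\nu}\le\sqrt{(B+t^2S)\,Q_\lambda(F)/\bar\nu}.
$$

Thus $R\le B+t^2S$. For non-constant $\nu$ and finite $S$, minimization over $t$ yields

$$
0<\frac{D_R}{D_E}-1\le\frac{(R_L-1)\,S}{R_L-1+S}. \tag{19}
$$

In particular,

$$
0\le\frac{D_R}{D_E}-1\le\frac{R_L}{3}\Big(\frac{\langle\nu^2\rangle_*}{\bar\nu^2}-1\Big)\frac{m^2}{M^2}\qquad(M\ge m). \tag{20}
$$

The Einstein relation with the averaged friction $\bar\beta$ thus has an explicitly bounded error of second order in $m/M$. The bound includes the contribution of the fast grains for which the Fokker-Planck expansion was found to fail in [1].

## VI. Exact diffusion coefficient as a limit of upper bounds

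Let us call a polynomial $h(G,\xi)$ a *flow* if its average over the directions of $\xi$ vanishes and $\langle h|c\rangle=\sqrt x\,c_1$. An example is $h=\xi_1$. A *null flow* is defined in the same way, with $\langle h|c\rangle=0$. Put

$$
\|h\|^2=\sum_{l\ge1}\langle h_l^2/\nu_l\rangle, \tag{21}
$$

which is finite by Eq. (7). For any flow and any $g$,

$$
x\langle c_1g\rangle^2=\langle h\,g(c)\rangle^2\le\|h\|^2\,\mathcal E(g).
$$

By Eq. (8), therefore,

$$
D_R\le D^{(N)}\equiv\frac T\mu\min\{\|h\|^2:\ h\text{ is a flow of degree}\le N\}. \tag{22}
$$

These bounds are non-increasing in $N$ and start from $D^{(1)}=D_L$.

To compute them, write $h=\sum_\gamma\lambda^{-|\gamma|/2}H_\gamma(G)\,h^\gamma(\xi)$. By Eq. (11), the condition on $\langle h|c\rangle$ and the norm become

$$
\sum_\gamma(\xi-\nabla)^\gamma h^\gamma=\xi_1,\qquad \|h\|^2=\sum_\gamma\gamma!\,\lambda^{-|\gamma|}\|h^\gamma\|^2. \tag{23}
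$$

The minimization is a finite linear problem. Hence $D^{(N)}/D_E$ is a rational function of $M/m$, built from finitely many one-dimensional integrals $\bar\nu\langle|\xi|^{2j}/\nu_l\rangle$.

We now prove that the bounds converge to $D_R$. Complete the affine space of flows in the norm (21), and let $h^*$ be its element of least norm. Then $d=\|h^*\|^2$ is the limit of $\mu D^{(N)}/T$, and $d>0$ by Eq. (22).

Put $\Phi=\sum_lh^*_l/\nu_l$. The minimality of $h^*$ gives

$$
\sum_l\langle\nu_l\Phi_l^2\rangle=d,\qquad\langle\xi_1\Phi\rangle=d,\qquad\langle\eta\,\Phi\rangle=0\ \text{ for every null flow }\eta. \tag{24}
$$

Since $\langle\kappa\Phi^2\rangle\le d$, Hölder's inequality and Eq. (7) give $\Phi\in L^p$ with $p=2r/(r+1)\in(1,2)$. In three steps we show that $\Phi$ is a function of $c$, up to a term independent of the direction of $\xi$.

a) *The odd part.* Let $\bar c=\sqrt{1-x}\,G-\sqrt x\,\xi$. The pair $(c,\bar c)$ is a system of linear coordinates, and $\xi\to-\xi$ interchanges its members. Let $Z=\partial^2/\partial c_i\partial\bar c_j$, and let $Z^\dagger$ be its adjoint for the Gaussian weight.

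For a polynomial $P$, the polynomial $Z^\dagger P$ is orthogonal to all polynomials in $c$ alone and in $\bar c$ alone. Its odd part in $\xi$ is therefore a null flow. Hence $\Omega=\Phi(G,\xi)-\Phi(G,-\xi)$ satisfies $\langle\Omega\,Z^\dagger P\rangle=0$.

Because $p>1$, this relation extends to plane waves $P$ by dominated convergence of their Taylor series. It then extends to all smooth $P$ of compact support by Fourier superposition. So $Z\Omega=0$ as a distribution for all $i,j$, and $\Omega$ is a function of $c$ plus a function of $\bar c$. By antisymmetry,

$$
\Omega=g(c)-g(\bar c)
$$

for some locally integrable $g$.

b) *Integrability of $g$.* Define $\mathcal P\varphi=\langle\varphi(\bar c)|c\rangle$. This operator multiplies Hermite components of degree $j$ by $\rho^j$, where $\rho=1-2x$ and $|\rho|<1$. The operator $\mathcal P^k-\langle\cdot\rangle$ has norm $|\rho|^k$ in $L^2$ and at most $2$ in $L^1$. By Riesz-Thorin interpolation, its norms in $L^p$ are summable over $k$. Thus $1-\mathcal P$ has a bounded inverse on the functions in $L^p$ with zero mean.

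Let $g_J$ be $g$ truncated at the levels $\pm J$. Truncation does not increase differences, so the $L^p$ norm of $(1-\mathcal P)g_J$ is at most that of $\Omega$. Consequently $g_J-\langle g_J\rangle$ is bounded in $L^p$. The means are bounded too, since $g$ is bounded on some set of positive measure. Fatou's lemma gives $g\in L^p$.

c) *The even part.* The function $\Psi=\Phi-g(c)$ lies in $L^p$, is even in $\xi$, and is orthogonal to all null flows. Let $P$ be any polynomial with zero directional average. Then $\langle P|c\rangle$ is a polynomial with zero mean, so it equals $(1-\mathcal P)\varphi$ for some polynomial $\varphi$.

It follows that $P-[\varphi(c)-\varphi(\bar c)]$ is a null flow. The bracket is odd in $\xi$, so $\langle\Psi P\rangle=0$. Thus $\Psi$ minus its directional average is orthogonal to every polynomial. It vanishes by the plane-wave argument of (a).

Equation (24) now gives $\mathcal E(g)=d$ and $\sqrt x\,\langle c_1g\rangle=d$. The truncations $g_J$ belong to $L^2$ and satisfy $\mathcal E(g_J)\le d$. Inserting them into Eq. (8) and letting $J\to\infty$, we obtain $D_R\ge Td/\mu$. Together with Eq. (22), this proves

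$$
\boxed{\ D_L=D^{(1)}\ge D^{(3)}\ge D^{(5)}\ge\cdots,\qquad\lim_{N\to\infty}D^{(N)}=D_R.\ } \tag{25}
$$

## VII. Fokker-Planck approximation: the least diffusion at given friction

On $[-1,1]$ one has $|P_l'|\le P_l'(1)=l(l+s-2)/(s-1)$. Equation (4) therefore implies

$$
\nu_l\le\nu_l^{FP}\equiv\frac{l(l+s-2)}{s-1}\,\nu. \tag{26}
$$

With the frequencies $\nu_l^{FP}$, the form (5) becomes $\langle\nu[\xi^2|\nabla\varphi|^2-(\xi\cdot\nabla\varphi)^2]\rangle/(s-1)$. It generates the known equation for grazing collisions (see, e.g., [13]):

$$
\partial_tf=\frac{\partial}{\partial V_i}\Big[\tilde D_{ij}\Big(\frac{\partial f}{\partial V_j}+\frac{MV_j}{T}f\Big)\Big],\qquad 
\tilde D_{ij}=\frac{x^2}{s-1}\big\langle\nu\,(u^2\delta_{ij}-u_iu_j)\,\big|\,c\big\rangle. \tag{27}
$$

This Fokker-Planck equation is self-consistent at all velocities. Its equilibrium is Maxwellian, and its friction is exactly Eq. (6) because $\nu_1^{FP}=\nu$. Let $D_{FP}$ be its diffusion coefficient in the coordinate space. Equations (8) and (26), together with the trial function $g=c_1$, give $D_E\le D_{FP}\le D_R$.

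This lower bound cannot be improved using the friction alone. Let the scattering angle be uniform on $(0,\theta_0)$, with the collision rate adjusted to keep $\nu(u)$ fixed. As $\theta_0\to0$, each ratio $\nu_l/\nu_l^{FP}$ tends to $1$ uniformly in $u$. A flow contains finitely many harmonics, so Eq. (22) gives $\limsup D_R\le D^{(N)}_{FP}$ for every $N$.

The proof of Eq. (25) used only the spectral form of $\mathcal A$, the conditions (7), and the fact that truncation does not increase $\mathcal E$. It therefore applies to Eq. (27), and $D^{(N)}_{FP}\to D_{FP}$. We conclude that

$$
D_{FP}=\inf\{D_R:\ \text{scattering laws with the given }\nu(u)\}. \tag{28}
$$

Since $D_E\le D_{FP}\le D_R$, the estimates (16), (19) and (20) also bound the error of Eq. (27).

Let us compare this with the quadrature in Section 5 of [1]. For a Maxwellian stationary state it reads

$$
\frac{T}{sM}\Big\langle V\int_0^V\frac{dV'}{D_\parallel(V')}\Big\rangle, \tag{29}
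$$

where $D_\parallel$ is the longitudinal part of the diffusion tensor. Apply it to Eq. (27) with constant $\nu$. Then $\beta=x\nu$ is constant, the velocity autocorrelation is exponential, and the exact coefficient is $T/(M\beta)$. But $D_\parallel=x^2\nu T/m$, so Eq. (29) gives $(1+m/M)\,T/(M\beta)$.

For $s\ge2$ the quadrature is thus not exact, even within the Fokker-Planck description. Its derivation omits the divergence-free part of the current in the velocity space.

## VIII. Particular cases and gas mixtures

a) *Power laws.* For $\nu\propto u^b$,

$$
R_L=\frac{\Gamma\big(\frac{s+2+b}{2}\big)\,\Gamma\big(\frac{s+2-b}{2}\big)}{\Gamma\big(\frac{s+2}{2}\big)^2}. \tag{30}
$$

In three dimensions this is $32/(9\pi)\approx1.132$ for hard spheres ($b=1$). It is $32/(3\pi)$ for Coulomb scattering with a fixed cutoff angle ($b=-3$). These classical Lorentz-gas values [3] are, by Eq. (16), upper bounds for all masses.

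b) *Hard spheres, $s=3$.* Here $\nu_l=\nu\propto u$ for all $l\ge1$. Put $\psi=\xi_1(5-\xi^2)/2$ and $Y_i=\delta_{1i}\xi^2/3-\xi_1\xi_i$. With summation over repeated indices,

$$
(\xi_i-\partial_i)Y_i=\tfrac43\psi,\qquad(\xi_i-\partial_i)(\xi_j-\partial_j)\,\partial_i\partial_j\psi=6\psi .
$$

By Eq. (23), the polynomial

$$
h=\xi_1+z\Big[\psi-\frac{3t}{4\sqrt\lambda}G_iY_i-\frac{1-t}{6\lambda}(G_iG_j-\delta_{ij})\,\partial_i\partial_j\psi\Big]
$$

is a flow for all $z$ and $t$. The required averages are

$$
\langle\xi^2/\nu\rangle_*=4\tau,\quad\langle\xi^4/\nu\rangle_*=24\tau,\quad\langle Y_iY_i/\nu\rangle=\tfrac83\tau,\quad\langle\partial_i\partial_j\psi\,\partial_i\partial_j\psi/\nu\rangle=15\tau .
$$

They give

$$
\frac{\|h\|^2}{\tau}=1+z+z^2\Big[\frac94+\frac{3t^2}{2\lambda}+\frac{5(1-t)^2}{6\lambda^2}\Big].
$$

Minimization over $t$ and $z$ yields the upper bound in

$$
1+\frac1{12+16\lambda+30\lambda^2}\le\frac{D_R}{D_E}\le\frac{32}{9\pi}\Big[1-\frac{5\lambda+9\lambda^2}{30+45\lambda+81\lambda^2}\Big]. \tag{31}
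$$

The lower bound is the classical second Chapman-Enskog approximation [3]. It follows from Eq. (13) with $F=\xi_1+t\psi$, for which $Q_\lambda/\bar\nu=1-t+t^2(13+16\lambda+30\lambda^2)/4$. For equal masses, Eq. (31) gives $1.017<R<1.031$, consistent with the value $1.019$ computed by Pekeris [14].

For heavy grains Eq. (20) is stronger. Since $\langle\nu^2\rangle_*/\bar\nu^2=45\pi/128$, it gives $R-1<0.04\,(m/M)^2$ for all $M\ge m$. The lower bound on $R-1$ in Eq. (31) behaves as $(m/M)^2/30$, so the order is exact.

For a constant restitution coefficient $e$, the velocity jumps are those of an elastic grain with $x$ replaced by $x(1+e)/2$ [15,8]. With the corresponding effective mass, all these bounds hold for the inelastic model of [8].

c) *Mixtures.* Consider any number of species, with densities $n_i$, masses $m_i$ and reduced masses $\mu_{ij}$. Let $K_{ij}(u)$ and $\mathcal A_{ij}$ be the momentum-transfer frequency and the form (5) for the pair $(i,j)$ at unit density. The form now includes the average over $G$.

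Apply weak forces $X_i$ along the first axis, with $\sum n_iX_i=0$. They produce perturbations $g_i$ and drift velocities $U_i=\langle V_1g_i\rangle$. The dissipated power $W=\sum n_iX_iU_i$ is the quadratic form of the Onsager diffusion matrix. For the linearized Boltzmann system it is given by [5]

$$
W=\sup_g\Big[2\sum_in_iX_iU_i-\frac T2\sum_{i,j}n_in_j\,\mathcal A_{ij}(g_i+g_j)\Big], \tag{32}
$$

where $g_i$ and $g_j$ are evaluated at the velocities of the two collision partners. The Maxwell-Stefan model with constant coefficients $k_{ij}$ gives instead

$$
W_{MS}[k]=\sup_U\Big[2\sum_in_iX_iU_i-\sum_{i<j}n_in_j\mu_{ij}k_{ij}(U_i-U_j)^2\Big].
$$

Restricting Eq. (32) to $g_i=m_iU_iV_1/T$ gives the usual first approximation $W_1=W_{MS}[\langle K\rangle_*]$, so $W\ge W_1$.

For the opposite inequality, drop the non-negative forms with $i=j$. For $i\ne j$ we have $\langle\xi_1(g_i+g_j)\rangle=\sqrt{\mu_{ij}/T}\,(U_i-U_j)$. Equation (14) with $q=1$ then gives

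$$
T\mathcal A_{ij}(g_i+g_j)\ge\frac{\mu_{ij}(U_i-U_j)^2}{\langle1/K_{ij}\rangle_*}.
$$

The function $W_{MS}$ is non-increasing in each coefficient and homogeneous of degree $-1$. Therefore, for all admissible forces,

$$
\boxed{\ W_1\le W\le W_{MS}\big[\langle1/K\rangle_*^{-1}\big]\le W_1\max_{i\ne j}\,\langle K_{ij}\rangle_*\langle1/K_{ij}\rangle_*.\ } \tag{33}
$$

For hard spheres in three dimensions the last factor is $32/(9\pi)$, whatever the masses, diameters and concentrations. By Section IV it is approached for a trace of very light particles, so it cannot be reduced.

## IX. Conclusions

For Boltzmann-type collisions we have related spatial diffusion to velocity-dependent friction directly from the master equation, at any mass ratio. The identity (12) shows that the correction to the Einstein relation decreases monotonically with the grain mass and fills exactly the interval between the Lorentz value and unity. The upper bounds (22) complement the Chapman-Enskog approximations and converge to the exact coefficient.

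The self-consistent Fokker-Planck equation (27) gives the least diffusion compatible with a prescribed friction, and its error is explicitly bounded. For mixtures, the Lorentz ratios of the unlike pairs bound the error of the Maxwell-Stefan description at every composition.

The proofs rely on a Maxwellian medium and on detailed balance in the velocity space. They do not cover the absorption collisions and active particles also considered in [1].
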